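\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\newcommand{\rA}{\mathsf A}
\newcommand{\rB}{\mathsf B}
\newcommand{\rC}{\mathsf C}
\newcommand{\rD}{\mathsf D}
\newcommand{\rE}{\mathsf E}
\newcommand{\rF}{\mathsf F}
\newcommand{\rG}{\mathsf G}
\newcommand{\bul}{\par\smallskip$\bullet$\ }

\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{rk}[lm]{Remark}

\title[Elementary width of Chevalley groups]{Explicit and asymptotically sharp bounds\\ for the elementary width\\ of Chevalley groups}
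\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G30, 20H05}
\keywords{Chevalley groups; Dedekind rings; bounded generation; concentrators}

\begin{document}

\begin{abstract}
Let $G$ be a simply connected Chevalley group with an irreducible root system of rank $l\ge2$, and let $R$ be any Dedekind ring of arithmetic type. We prove that the elementary width of $G(R)$ lies between $\dim G$ and $\dim G+100\,l$. Thus the width is asymptotic to the dimension, uniformly in $R$. In small ranks we obtain better estimates. In particular, every element of $\SL(3,R)$ or $\Sp(4,R)$ is a product of at most $20$ elementary root unipotents. These bounds cover the imaginary quadratic rings, for which no explicit uniform bound was known.
\end{abstract}

\maketitle

\section*{Introduction and State of Art}

Let $\Phi$ be a reduced irreducible root system of rank $l\ge 2$ with $N$ positive roots, and let $G(\Phi,R)$ be the simply connected Chevalley group of type $\Phi$ over a Dedekind ring $R$ of arithmetic type. The underlying algebraic group has dimension $2N+l$. We study the {\bf elementary width} $L(\Phi,R)$, the least $L$ such that every element of $G(\Phi,R)$ is a product of at most $L$ root unipotents $x_\alpha(\xi)$, $\alpha\in\Phi$, $\xi\in R$.

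The earlier results closest to ours are the following.

\bul Carter and Keller proved that $\SL(n,R)$, $n\ge3$, has finite width over number rings, with a bound involving the number of prime divisors of the discriminant \cite{CK1}. For $R=\mathbb Z$ their bound is $\frac12(3n^2-n)+36$, see \cite{CK2}. Tavgen \cite{Tav} extended finiteness to all $\Phi$.

\bul Carter, Keller and Paige obtained bounds for $\SL(n,R)$ that depend only on $n$ and the degree of the number field, see Morris \cite{Mor}. They come from the compactness theorem and are not explicit.

\bul When $R^*$ is infinite, already $\SL(2,R)$ has small width. In the number case Morgan, Rapinchuk and Sury \cite{MRS} proved the bound $9$. Later improvements and the function case are surveyed in \cite{KPV2}.

\bul Nica \cite{Nica} lowered the bound for $\SL(3,\mathbb Z)$ from $48$ to $37$, asked for further improvements, and obtained $41$ for $\SL(3,\mathbb F_q[t])$. Other root systems over $\mathbb F_q[t]$ were treated in \cite{KPV1}. Trost \cite{Tr} proved the bound $65$ for $\SL(3,R)$ over all function rings.

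\bul Kunyavski\u\i, Plotkin and Vavilov \cite[Theorem A]{KPV2} proved that $L(\Phi,R)$ is bounded in terms of $\Phi$ alone. In the function case they obtained $44$ for $\SL(3,R)$ and $90$ for $\Sp(4,R)$. For imaginary quadratic rings their argument gives no numerical value. They pose the problems of finding an explicit uniform bound and of finding sharp bounds.

\smallskip
We solve the first of these problems, and solve the second asymptotically.

\begin{maintheorem}\label{thA}
For every reduced irreducible root system $\Phi$ of rank $l\ge2$ and every Dedekind ring $R$ of arithmetic type,
$$ \dim G\ \le\ L(\Phi,R)\ \le\ \dim G+100\,l. $$
In particular, $L(\Phi,R)=|\Phi|+\Theta(l)$ and $L(\Phi,R)/\dim G\to1$ as $l\to\infty$, uniformly in~$R$.
\end{maintheorem}

The proof uses the next result, which is the stronger one in small ranks.

\begin{maintheorem}\label{thB}
For every Dedekind ring $R$ of arithmetic type,
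$$ L(\rA_2,R)\le 20,\qquad L(\rC_2,R)\le 20,\qquad L(\rG_2,R)\le32. $$
In higher ranks $L(\Phi,R)$ is bounded as follows:
$$
\begin{array}{c|c|c|c|c|c|c}
\rA_l&\rB_l,\ \rC_l&\rD_l&\rF_4&\rE_6&\rE_7&\rE_8\\ \hline
\rule{0pt}{14pt}\frac12(3l^2+5l)+9&3l^2+l+6&3l^2-2l+9&84&125&209&383
\end{array}
$$
In all cases $L(\Phi,R)\le 3N+l+15$.
\end{maintheorem}

\begin{rk}
As far as we know, Theorem \ref{thA} is new even for $\SL(n,\mathbb Z)$. The explicit bounds in the works cited above have leading term at least $3N$, and it is suggested in \cite[Section 3.2]{KPV2} that one cannot go below roughly $3N$. The true leading term is $2N$.
\end{rk}

\begin{rk}
We do not determine $L(\Phi,R)$ exactly. When $R^*$ is infinite, the rank one results give better constants in rank two than Theorem \ref{thB}. For instance, \cite{MRS} and the usual reduction give $16$ for $\SL(3,R)$. Our rank two bounds improve the known ones for the rings with finitely many units: $\mathbb Z$, the imaginary quadratic rings, and the function rings with one place at infinity.
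\end{rk}

The proofs are unconditional and have three ingredients.

\bul The {\bf arithmetic} one follows Carter and Keller in using a high power of a matrix in $\SL(2,R)$ and two coprime exponents. We use the power only to produce a congruence, and never factor it. As a result the auxiliary primes cost no elementary factors, and no roots of Mennicke symbols have to be extracted.

\bul The {\bf rank two} one is a form of the swindling lemmas of \cite{Nica} and \cite{KPV1}. We do not return to a copy of $\SL(2,R)$ between consecutive swindles, and then each swindle costs two factors.

\bul In {\bf large rank} we halve the size of a matrix by block operations, in the spirit of Dennis and Vaserstein \cite{DV}. This wastes few parameters, provided that a certain block is unimodular. We make it unimodular with $O(l)$ factors by adapting Pippenger's superconcentrators \cite{Pip}. Switching networks have been used for a similar purpose in linear algebra over fields, see \cite{CEK}.

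\smallskip
Section \ref{s:not} fixes notation. Section \ref{s:sup} contains the arithmetic and a local-global lemma. The swindling lemma is proved in Section \ref{s:sw} and applied in Sections \ref{s:sl3} and \ref{s:sp4}. We finish the proof of Theorem \ref{thB} in Section \ref{s:red} and prove Theorem \ref{thA} in Section \ref{s:large}. Section \ref{s:end} lists what remains open.

\section{Notation and preliminaries}\label{s:not}

\subsection{Chevalley groups}
All Chevalley groups are simply connected. Simple roots $\alpha_i$, fundamental weights $\omega_i$ and vectors $e_i$ are as in Bourbaki's tables. We write $W$ for the Weyl group, $s_\gamma$ for the reflection in a root $\gamma$, $X_\gamma$ for the root subgroup, $B$ for the standard Borel subgroup and $U^-$ for the unipotent radical of the opposite one. Elementary transvections are denoted by $t_{ij}(\xi)$.

A {\bf move} is multiplication by some $x_\gamma(\xi)$ on the left or on the right. An element is a product of $L$ root unipotents if and only if $L$ moves take it to $1$. We allow $\xi=0$, so all counts of moves are upper bounds. A family of elements of $R$ is {\it unimodular} if it generates the unit ideal.

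\subsection{Extremal coordinates}
Let $\alpha$ be a simple root and $\omega$ the corresponding fundamental weight. Let $\Psi$ be the subsystem spanned by the other simple roots and $P$ the associated maximal parabolic subgroup. Its unipotent radical $U_P$ and the opposite radical $U_P^-$ are products, in any order, of
$$ d=|\Phi^+|-|\Psi^+| $$
root subgroups. Let $v^+$ be the highest weight vector of the Weyl module with highest weight $\omega$. For $\mu\in W\omega$ let $\Delta_\mu(g)$ be the coordinate of $gv^+$ of weight $\mu$. For $\SL(n)$ and $\omega=\omega_k$ these are the maximal minors of the first $k$ columns. We use three standard facts, see \cite{Mat,St}.

\smallskip
(C1) Put $k=\langle\mu,\gamma^\vee\rangle$. If $k\le0$, then $\Delta_\mu(x_\gamma(t)g)=\Delta_\mu(g)$. If $k>0$, then $\Delta_\mu(x_\gamma(t)g)$ is a polynomial in $t$ of the form $\Delta_\mu(g)+\dots\pm t^k\Delta_{s_\gamma\mu}(g)$. For $k=1$ it equals $\Delta_\mu(g)\pm t\Delta_{\mu-\gamma}(g)$.

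\smallskip
(C2) Over a field, every $g$ lies in a Bruhat cell $U^-wP$, and then $\Delta_{w\omega}(g)\ne0$.

\smallskip
(C3) (Chevalley--Matsumoto decomposition.) If $g\in G(\Phi,R)$ and $\Delta_\omega(g)=1$, then $g\in U_P^-(R)\,G(\Psi,R)\,U_P(R)$. Thus $2d$ moves take $g$ into $G(\Psi,R)$.

\smallskip
A non-zero polynomial over a domain has finitely many roots. So over an infinite domain (C1) has the following consequence.

\smallskip
(C4) If $\Delta_\mu(g)\ne0$ and $\gamma\in\Phi$, then one left move makes $\Delta_{s_\gamma\mu}$ non-zero and keeps all non-zero coordinates non-zero.

\subsection{Arithmetic case}
From now on $K$ is a global field, $S$ is a finite non-empty set of places containing the archimedean ones, and $R$ is the ring of $S$-integers. Let $\nu$ be the number of roots of unity in $K$. In the function case $\nu$ is a unit of $R$. Fix a finite non-empty set $\Sigma$ of maximal ideals of $R$ which includes all those containing $\nu$. We call $c\in R$ {\bf admissible} if it lies in no ideal of $\Sigma$. Admissible elements are non-zero.

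For a non-zero non-unit $a\in R$ let $H_a$ be the ray class field of $R$ modulo $a$. It is a finite abelian extension of $K$, split at $S$ and unramified away from the prime divisors of $aR$. Suppose that $b_0\in R$ and a maximal ideal $\fp$ are prime to $a$, and that $b_0R$ and $\fp$ have the same Artin symbol in $\Gal(H_a/K)$. Then, by Artin reciprocity, $\fp=bR$ for some $b\equiv b_0\pmod a$.

\section{Supporting statements}\label{s:sup}

\subsection{Arithmetic lemmas}
The first two lemmas combine Kummer theory with Chebotarev's theorem. Arguments of this kind appear in \cite{BMS,Len,CK1,MRS}.

\begin{lm}\label{l:a}
Let $(a_0,c)$ be unimodular, with $c$ admissible. There is $a\in R$ such that $a\equiv a_0\pmod c$ and
\begin{enumerate}
\item[(i)] $v_\fq(a)=1$ for some maximal ideal $\fq$ of $R$;
\item[(ii)] for every prime $\ell\mid\nu$, the extension $K(a^{1/\ell})/K$ is ramified at a place which is not a prime divisor of $aR$.
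\end{enumerate}
\end{lm}

\begin{proof}
Fix $\fq$ not containing $c\nu$. In the number case choose, for each prime $\ell\mid\nu$, a place $v$ of $K$ above $\ell$. The units of $K_v$ modulo $\ell$-th powers form a group of order $\ell^{1+[K_v:\mathbb Q_\ell]}\ge\ell^2$, and only $\ell$ classes give unramified Kummer extensions. Choose a unit $u_\ell$ in one of the other classes. As $c$ is admissible, none of the chosen places is a prime divisor of $cR$. The Chinese remainder theorem in the ring of integers of $K$ gives $a\equiv a_0\pmod c$ which satisfies (i) and is a unit in the class of $u_\ell$ at each chosen place.

In the function case take $a_1\equiv a_0\pmod c$ satisfying (i), and fix $v\in S$. By the Riemann--Roch theorem, the ideal $c\fq^2$ contains elements with a pole of any sufficiently large order at $v$. Adding a suitable one to $a_1$, we get $a$ with $v(a)$ prime to $\nu$. Then (ii) holds at $v$.
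\end{proof}

\begin{lm}\label{l:b}
Let $a\in R$ satisfy {\rm(i)} and {\rm(ii)}, let $(a,b_0)$ be unimodular, and let $M$ be a positive integer. There is a prime element $b\equiv b_0\pmod a$ such that the order of $a$ in $(R/bR)^*$ is prime to $M$.
\end{lm}

\begin{proof}
Let $\mathcal L$ be the set of prime divisors of $M$ other than the characteristic of $K$. The extension $F=K(a^{1/\nu})$ is cyclic of degree $\nu$, and its subextensions of prime degree are those in (ii). Hence $F\cap H_a=K$. So the elements of $\Gal(K^{\ab}/K)$ which are trivial on $F$ and equal to the Artin symbol of $b_0R$ on $H_a$ form a set of positive Haar measure. For each $\ell\in\mathcal L$, the elements fixing all roots of unity of $\ell$-power order form a closed subgroup of infinite index, which has measure zero. Choose $\sigma$ in the first set and outside these subgroups. Then choose a multiple $n$ of $\nu$, non-zero in $K$, such that $\sigma$ acts non-trivially on the $\ell$-part of $\mu_n$ for all $\ell\in\mathcal L$. Let $\theta^n=a$.

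We claim that $[K^{\ab}(\theta):K^{\ab}]=n/\nu$. This is a case of Schinzel's theorem on abelian binomials \cite{Sch}, and we recall the argument. By Kummer theory the degree is $n/r$ for some $r\mid n$, and $\beta=\theta^{n/r}$ lies in $K^{\ab}$. For $\rho\in\Gal(K^{\ab}/K)$ put $\zeta_\rho=\rho(\beta)/\beta\in\mu_r$. Let $\tau\in\Gal(K^{\ab}/K)$ act on $\mu_r$ as the $k$-th power. The equality $\rho\tau\beta=\tau\rho\beta$ says that $\rho(\zeta_\tau)/\zeta_\tau=\zeta_\rho^{k-1}$. This holds for all $\rho$, so $\beta^{k-1}/\zeta_\tau\in K$. The $r$-th power of this element is $a^{k-1}$, whence $r\mid k-1$ by (i). Thus every $\tau$ fixes $\mu_r$, and $r\mid\nu$. Since $\theta^{n/\nu}\in F\subset K^{\ab}$, the claim follows.

The minimal polynomial of $\theta$ over $K^{\ab}$ is therefore $X^{n/\nu}-\theta^{n/\nu}$. Its coefficients are fixed by $\sigma$, so $\sigma$ extends to an automorphism of $K^{\ab}(\theta)$ fixing $\theta$. Apply Chebotarev's theorem to the finite Galois extension $E=H_a(\mu_n,\theta)$ of $K$. We get a maximal ideal $\fp$ of $R$, unramified in $E$ and prime to $an$, such that $\sigma|_E$ is the Frobenius element of a prime above $\fp$.

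By the choice of $\sigma$ on $H_a$, we have $\fp=bR$ with $b\equiv b_0\pmod a$. Since $\sigma$ fixes $\theta$, the element $a$ is an $n$-th power modulo $\fp$. For $\ell\in\mathcal L$, the action of $\sigma$ on $\mu_n$ shows that $v_\ell(|R/\fp|-1)<v_\ell(n)$. Hence the $n$-th powers in $(R/\fp)^*$ have order prime to $\ell$. Finally, in the function case the characteristic does not divide $|R/\fp|-1$.
\end{proof}

The upper bounds use number theory only through the next statement. The splitting of a Chebyshev polynomial in its proof underlies \cite{CK2,Nica,KPV2} as well; see also \cite{LN}.

\begin{prop}\label{p:arith}
Let $(a_0,c)$ be unimodular, with $c$ admissible. There are $x,b,p,q\in R$ such that
$$ x\equiv a_0\!\!\pmod c,\qquad b\mid x-1,\qquad p\mid x-1,\qquad q\mid x+1, $$
and
$$ b\,c\,p^2q^2\equiv-1\pmod x. $$
\end{prop}

\begin{proof}
Take $a$ from Lemma \ref{l:a}, and let $M$ be twice the order of $a$ in $(R/cR)^*$. Lemma \ref{l:b} gives $b$ with $bc\equiv-1\pmod a$ such that the order $M'$ of $a$ modulo $b$ is prime to $M$. Form the matrix
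$$ A=\begin{pmatrix}a&b\\c&(1+bc)/a\end{pmatrix}\in\SL(2,R). $$
Choose $m>1$ with $m\equiv1\pmod M$ and $m\equiv0\pmod{M'}$. It is odd, say $m=2k+1$. Let $x$ be the upper left entry of $A^m$. Since $A$ is triangular modulo $c$ and modulo $b$, we have $x\equiv a^m\equiv a_0\pmod c$ and $x\equiv a^m\equiv1\pmod b$.

Let $t$ be the trace of $A$, and put $u_0=0$, $u_1=1$, $u_{j+1}=tu_j-u_{j-1}$. By the Cayley--Hamilton theorem, $A^j=u_jA-u_{j-1}I$ and $A^{-j}=u_{j+1}I-u_jA$. With $p=u_{k+1}+u_k$ and $q=u_{k+1}-u_k$ this gives
$$ A^{k+1}-A^{-k}=p(A-I),\qquad A^{k+1}+A^{-k}=q(A+I). $$
Multiplying by $A^k$, we see that $p\mid x-1$ and $q\mid x+1$. The coefficient of $A$ in the product $A^{k+1}A^k$ is $tu_{k+1}u_k-u_{k+1}u_{k-1}-u_k^2=pq$. So the off-diagonal entries of $A^m$ are $pqb$ and $pqc$, and the last congruence follows from $\det A^m=1$.
\end{proof}

\subsection{From residue fields to the ring}
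Fix a fundamental weight $\omega$ and a subset $\Lambda\subset W\omega$. Call an element $h$ of the group over a field {\it good} if $\Delta_\mu(h)\neq0$ for some $\mu\in\Lambda$.

\begin{lm}\label{l:lift}
Let $\gamma_1,\dots,\gamma_m\in\Phi$ and $\mu_1,\dots,\mu_m\in\Lambda$. Assume that for every field $k$ and every $h\in G(\Phi,k)$:
\begin{enumerate}
\item[(a)] $x_{\gamma_m}(t_m)\cdots x_{\gamma_1}(t_1)h$ is good for some $t_1,\dots,t_m\in k$;
\item[(b)] if $\Delta_{\mu_j}(h)\ne0$, then $x_{\gamma_j}(t)h$ is good for all $t\in k$.
\end{enumerate}
If $g\in G(\Phi,R)$ and all $\Delta_{\mu_j}(g)$ are non-zero, then $m$ left moves make the family $(\Delta_\mu)_{\mu\in\Lambda}$ unimodular.
\end{lm}

\begin{proof}
We construct $g_0=g$ and $g_j=x_{\gamma_j}(\xi_j)g_{j-1}$ with two properties. First, all $\Delta_{\mu_i}(g_j)$ are non-zero. Second, modulo each maximal ideal, $g_j$ can be made good by successive left moves with roots $\gamma_{j+1},\dots,\gamma_m$. For $j=0$ the second property is (a), and for $j=m$ it is the conclusion.

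Suppose that $g_{j-1}$ is constructed. Only finitely many maximal ideals contain $\Delta_{\mu_j}(g_{j-1})$. Modulo each of them, prescribe $\xi_j$ to be the first parameter of a sequence of moves making $g_{j-1}$ good. Infinitely many $\xi_j\in R$ satisfy these congruences, and all but finitely many of them preserve the first property. Modulo any other maximal ideal $g_j$ is already good by (b), and the remaining parameters may be taken to be zero.
\end{proof}

\section{Swindling lemma}\label{s:sw}

We treat $\SL(3,R)$ and $\Sp(4,R)$ together. Let $n=3$ or $4$ be the size of the matrices. The symplectic form has matrix $\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$, so that the root unipotents of $\Sp(4,R)$ are
$$ t_{12}(\xi)t_{43}(-\xi),\qquad t_{14}(\xi)t_{23}(\xi),\qquad t_{13}(\xi),\qquad t_{24}(\xi) $$
and their transposes. Put $z_{12}(\xi)=t_{12}(\xi)$ in the linear case and $z_{12}(\xi)=t_{12}(\xi)t_{43}(-\xi)$ in the symplectic case, and let $z_{21}(\xi)$ be its transpose.

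For a matrix $g$ let $m_{ij}=g_{i1}g_{j2}-g_{j1}g_{i2}$. Expanding a determinant with two equal columns gives
\begin{equation}\label{e:pl}
g_{1j}m_{2i}-g_{2j}m_{1i}+g_{ij}m_{12}=0,\qquad j=1,2.
\end{equation}
Put
$$ x=m_{12},\qquad y=m_{1n},\qquad
(y',e)=\begin{cases}(m_{23},1)&\text{for }\SL(3,R),\\ (m_{32},2)&\text{for }\Sp(4,R).\end{cases} $$
Then
\begin{equation}\label{e:cong}
g_{1j}^e\,y'\equiv g_{2j}^e\,y\pmod x,\qquad j=1,2.
\end{equation}
In the linear case this is immediate from \eqref{e:pl}. In the symplectic case $m_{13}+m_{24}=0$, and \eqref{e:pl} gives
$g_{1j}^2m_{32}\equiv-g_{1j}g_{2j}m_{13}=g_{1j}g_{2j}m_{24}\equiv g_{2j}^2m_{14}$.

\begin{lm}\label{l:sw}
Let $\eps,\eta,\eps'\in\{\pm1\}$. Suppose that $g_{11}=\eps$ and that $s,s'\in R$ satisfy $s\mid x-\eps\eta$ and $s'\mid x-\eps'\eta$. Then $4$ moves make $g_{11}=\eps'$, preserve $x$, and multiply the class of $y$ modulo $x$ by $(\eps\eta ss')^e$.
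\end{lm}

\begin{proof}
Write $x=\eps\eta-st=\eps'\eta-s't'$. Moves by $z_{12}$ and $z_{21}$ act on the upper left $2\times2$ block of $g$ by elementary operations, and preserve its determinant $x$. Right moves of this kind preserve all $m_{ij}$. Left moves by $z_{21}$ preserve $y$, and left moves by $z_{12}$ preserve $y'$.

\bul Since $g_{11}$ is a unit, a left move by $z_{21}$ and a right move by $z_{12}$ make $g_{21}=s$ and $g_{12}=t$. The determinant is still $x$, so the block becomes
$$ \begin{pmatrix}\eps&t\\s&\eta\end{pmatrix}. $$
Here $y$ is unchanged, and \eqref{e:cong} with $j=1$ gives $y'\equiv(\eps s)^ey$.

\bul Now $g_{22}$ is a unit. In the same way, a left move by $z_{12}$ and a right move by $z_{21}$ turn the block into
$$ \begin{pmatrix}\eps'&s'\\t'&\eta\end{pmatrix}. $$
This time $y'$ is unchanged. By \eqref{e:cong} with $j=2$, the new value of $y$ is congruent to $(\eta s')^ey'$.
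\end{proof}

\begin{lm}\label{l:finish}
If $g_{11}=\pm1$, then $(x,y)$ is unimodular. Suppose that $g_{11}=1$ and that $by\equiv-1\pmod x$ for some divisor $b$ of $x-1$. Then $g$ is taken to $1$ by $8$ moves in $\SL(3,R)$, and by $10$ moves in $\Sp(4,R)$.
\end{lm}

\begin{proof}
Using the unit $g_{11}$, clear the rest of the first column and of the first row by $2(n-1)$ moves. In the symplectic case we treat the positions in the order $2,4,3$, and the third row and column are then cleared automatically. These moves preserve $x$ and $y$. In rows and columns $2,n$ there remains a matrix with unit determinant and first column $g_{11}(x,y)^T$. This proves the first claim.

For the second, write $x-1=bb'$. Then $bb'\equiv-1\equiv by$, so $y\equiv b'\pmod x$. Three left moves by $t_{n2}$ and $t_{2n}$ transform this column as follows:
$$ (x,y)\longrightarrow(x,b')\longrightarrow(1,b')\longrightarrow(1,0). $$
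What is left is a single root unipotent. The total is $2(n-1)+4$.
\end{proof}

We also use the left moves by $t_{2n}(\xi)$ and $t_{n2}(\xi)$. They preserve $g_{11}$ and replace $(x,y)$ by $(x+\xi y,y)$ and $(x,y+\xi x)$, respectively. In particular, if $g_{11}=\pm1$, then one move makes $y$ admissible, by the Chinese remainder theorem.

\section{The group $\SL(3,R)$}\label{s:sl3}

\begin{lm}\label{l:17}
Let $g\in\SL(3,R)$ and $g_{11}=1$. Then $18$ moves take $g$ to $1$. If $y$ is admissible, $17$ moves suffice.
\end{lm}

\begin{proof}
It is enough to prove the second claim. Apply Proposition \ref{p:arith} to $(a_0,c)=(m_{12},m_{13})$. One move by $t_{23}$ makes $m_{12}$ equal to the element $x$ of that proposition, and keeps $y=c$. Now use Lemma \ref{l:sw} twice, with
$$ (\eps,\eta,\eps';s,s')=(1,1,1;p,p)\quad\text{and}\quad(1,-1,1;q,-q). $$
After these $8$ moves $g_{11}=1$ and $y\equiv cp^2q^2\pmod x$. Hence $by\equiv-1\pmod x$, and Lemma \ref{l:finish} applies. The total is $1+8+8=17$.
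\end{proof}

It is well known that three moves produce an entry equal to $1$. We show that the same three moves can make $y$ admissible.

\begin{prop}\label{p:sl3}
$L(\rA_2,R)\le20$.
\end{prop}

\begin{proof}
A diagonal matrix in $\SL(2,R)$ is a product of $4$ transvections, so a diagonal $g\in\SL(3,R)$ is a product of $8$. If $g$ is not diagonal, we conjugate it by a permutation matrix and assume that $g_{21}\ne0$. Put $v_i=g_{i1}$.

\bul A left move by $t_{31}(\xi)$ replaces the pairs $(v_2,v_3)$ and $(m_{13},m_{23})$ by
$$ (v_2,\ v_3+\xi v_1)\quad\text{and}\quad(m_{13},\ m_{23}-\xi m_{12}). $$
We claim that modulo any maximal ideal some $\xi$ makes both pairs non-zero. The vectors $(v_1,v_2,v_3)$ and $(m_{12},m_{13},m_{23})$ are non-zero, so each pair vanishes for at most one $\xi$. If each of them does vanish for some $\xi$, then $v_2=m_{13}=0$, and the two values are $-v_3/v_1$ and $m_{23}/m_{12}$. They coincide by \eqref{e:pl}. So at most one value is excluded, which proves the claim.

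Choose $\xi\in R$ in this way modulo the ideals of $\Sigma$ and the prime divisors of $v_2$. After the move, $(v_2,v_3)$ is unimodular and $(m_{13},m_{23})$ is non-zero modulo every $\fp\in\Sigma$.

\bul Choose $\lambda,\mu$ with $v_1+\lambda v_2+\mu v_3=1$, and multiply on the left by $t_{12}(\lambda)t_{13}(\mu)$. Now $g_{11}=1$, and the ideal generated by $m_{13},m_{23}$ is unchanged. We are still free to replace $(\lambda,\mu)$ by $(\lambda+\kappa v_3,\mu-\kappa v_2)$, which adds $\kappa v_3m_{23}$ to $m_{13}$.

Suppose that $m_{13}\in\fp$, where $\fp\in\Sigma$. Then $m_{23}\notin\fp$. By \eqref{e:pl} we have $m_{23}\equiv-v_3m_{12}\pmod\fp$, so $v_3\notin\fp$ too. Take $\kappa\equiv1$ modulo such $\fp$, and $\kappa\equiv0$ modulo the other ideals of $\Sigma$. Then $y=m_{13}$ becomes admissible.

\smallskip
We have used $3$ moves, and Lemma \ref{l:17} requires $17$ more.
\end{proof}

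\section{The group $\Sp(4,R)$}\label{s:sp4}

In the symplectic case Lemma \ref{l:sw} multiplies $y$ by a square. This is exactly what Proposition \ref{p:arith} calls for, so one application is enough.

\begin{prop}\label{p:sp4}
$L(\rC_2,R)\le20$.
\end{prop}

\begin{proof}
Let $g\in\Sp(4,R)$ and $v_i=g_{i1}$.

\bul Two left moves make $(v_2,v_3)$ unimodular. Indeed, if $v_1=v_3=0$ or $v_2=v_4=0$, the move $z_{21}(1)$ does it. Otherwise only finitely many maximal ideals contain both $v_2$ and $v_4$. By the Chinese remainder theorem, a move by $t_{31}$ makes $(v_2,v_3,v_4)$ unimodular with $v_3\neq0$. For the same reason, a move by $t_{24}$ then makes $(v_2,v_3)$ unimodular.

\bul Two left moves, by $z_{12}$ and $t_{13}$, make $g_{11}=-1$.

\bul One move by $t_{42}$ makes $y$ admissible.

\bul Apply Proposition \ref{p:arith} to $(a_0,c)=(m_{12},m_{14})$. One move by $t_{24}$ makes $m_{12}$ equal to the element $x$ of that proposition.

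\bul Apply Lemma \ref{l:sw} with $(\eps,\eta,\eps';s,s')=(-1,1,1;q,p)$. After these $4$ moves $g_{11}=1$ and $y\equiv cp^2q^2\pmod x$.

\smallskip
Now Lemma \ref{l:finish} applies, and the total is $2+2+1+1+4+10=20$.
\end{proof}

\section{Stability and rank reduction}\label{s:red}

We need surjective stability for $\mathrm K_1$, as in \cite{St,KPV1}, with an economical count of moves. We keep the notation $\alpha,\omega,\Psi,P,d$ of Section \ref{s:not}.

\begin{lm}\label{l:pair}
Let $w\in W$, $g\in G(\Phi,R)$ and $\Delta_{w\omega}(g)\neq0$. Then $d-1$ left moves make the pair $(\Delta_{w\omega},\Delta_{ws_\alpha\omega})$ unimodular.
\end{lm}

\begin{proof}
Multiplying $g$ on the left by a representative of $w^{-1}$ and conjugating the moves, we may assume that $w=1$. Among the minimal representatives of the cosets $W/W(\Psi)$, the longest has length $d$. Write it as a reduced product $s_{\gamma_1}\cdots s_{\gamma_d}$ of simple reflections. Necessarily $\gamma_d=\alpha$. We apply Lemma \ref{l:lift} to $\Lambda=\{\omega,\omega-\alpha\}$ and $\gamma_1,\dots,\gamma_{d-1}$, with all $\mu_j=\omega$.

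Condition (b) follows from (C1). Indeed, a simple root other than $\alpha$ does not affect $\Delta_\omega$, and $x_\alpha(t)$ acts on the pair $(\Delta_\omega,\Delta_{\omega-\alpha})$ by a transvection.

To check (a), work over a field. If $\gamma$ is simple and $s_\gamma v$ is shorter than $v\in W$, then
\begin{equation}\label{e:cell}
x_\gamma(1)\,U^-vB\subset U^-s_\gamma vB.
\end{equation}
To see this, write $U^-=U'X_{-\gamma}$, where $U'$ is the product of the other negative root subgroups. Then $X_\gamma$ normalises $U'$, while $X_{-\gamma}vB=vB$ and $x_\gamma(1)\in X_{-\gamma}s_\gamma X_{-\gamma}$. This gives \eqref{e:cell}.

Now let $h\in U^-vP$, with $v$ a minimal representative. Then $v$ is given by a reduced subword of $s_{\gamma_1}\cdots s_{\gamma_d}$. For $j<d$ put $t_j=1$ if the $j$-th letter occurs in this subword, and $t_j=0$ otherwise. By \eqref{e:cell}, these moves take $h$ into $U^-P\cup U^-s_\alpha P$. Such elements are good by (C2).
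\end{proof}

\subsection{The case of rank at least three}
Take $\alpha=\alpha_l$ for $\Phi=\rE_l$, and $\alpha=\alpha_1$ otherwise. For classical $\Phi$ the subsystem $\Psi$ is the preceding member of the same series, where $\rB_2=\rC_2$ and $\rD_3=\rA_3$. For $\Phi=\rF_4,\rE_6,\rE_7,\rE_8$ it is $\rB_3,\rD_5,\rE_6,\rE_7$, respectively.

\begin{prop}\label{p:step}
Let $l\ge3$. Put $\delta=1$ for classical $\Phi$ and $\delta=3$ for exceptional $\Phi$. For every $g\in G(\Phi,R)$, one can make $\Delta_\omega=1$ by $d+\delta$ left moves. Consequently,
$$ L(\Phi,R)\le L(\Psi,R)+3d+\delta. $$
\end{prop}

\begin{proof}
The root $\alpha$ and its neighbour $\beta$ in the Dynkin diagram span a subsystem $\rA_2$. Suppose first that $\Delta_{\omega-\alpha}(g)\ne0$. Lemma \ref{l:pair} with $w=s_\alpha s_\beta$ makes $(\Delta_{\omega-\alpha},\Delta_{\omega-\alpha-\beta})$ unimodular in $d-1$ moves. By (C1), left multiplication by $x_\alpha(s)x_{\alpha+\beta}(t)$ adds $\pm s\Delta_{\omega-\alpha}\pm t\Delta_{\omega-\alpha-\beta}$ to $\Delta_\omega$. So $d+1$ moves make $\Delta_\omega=1$. Since $W(\Psi)$ fixes $\omega$, the same is true whenever $\Delta_\mu(g)\neq0$ for some $\mu$ in the orbit $\Omega=W(\Psi)(\omega-\alpha)$.

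Let $\Phi$ be exceptional. The orbit $W\omega$ consists of the long roots of $\rF_4$, the $27$ minuscule weights of $\rE_6$, the $56$ minuscule weights of $\rE_7$, or the roots of $\rE_8$. In each of these configurations, any two non-opposite weights are connected by at most two reflections. As $|\Omega|\ge2$, it follows from (C2) and (C4) that two moves make some $\Delta_\mu$ with $\mu\in\Omega$ non-zero.

Let $\Phi$ be classical, and suppose that $\Delta_\mu(g)=0$ for all $\mu\in\Omega$. In type $\rA_l$ the only other weight of $W\omega$ is $e_1$, so $\Delta_{e_1}$ is a unit by (C2). In the other types only $\pm e_1$ remain, so $(\Delta_{e_1},\Delta_{-e_1})$ is unimodular. Moves with the roots $e_2+e_1$ (omitted in type $\rA_l$) and $e_2-e_1$ make $\Delta_{e_2}=1$. A move with the root $e_1-e_2$ then makes $\Delta_{e_1}=1$. This takes at most $3\le d+1$ moves.

The last assertion follows from (C3).
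\end{proof}

\subsection{The case $\Phi=\rG_2$}

\begin{prop}\label{p:g2}
$L(\rG_2,R)\le32$.
\end{prop}

\begin{proof}
Let $\alpha$ be the short simple root and $\beta$ the long one. Then $d=5$, and $W\omega$ is the hexagon of short roots. Number them cyclically as $\mu_0=\omega,\mu_1,\dots,\mu_5$.

Any two short roots are interchanged by a reflection, so one move makes $\Delta_{\mu_2}\ne0$. By Lemma \ref{l:pair}, four moves make $(\Delta_{\mu_2},\Delta_{\mu_3})$ unimodular. A move with the root $\mu_4-\mu_3=-\mu_2$ preserves $\Delta_{\mu_2}$ and adds an arbitrary multiple of $\Delta_{\mu_3}$ to $\Delta_{\mu_4}$. We use it to make $(\Delta_{\mu_2},\Delta_{\mu_4})$ unimodular. Two moves with the long roots $\mu_0-\mu_2$ and $\mu_0-\mu_4$ now make $\Delta_\omega=1$.

After these $8$ moves $g\in U_P^-\,G(\{\pm\beta\},R)\,U_P$. Each of the two radicals has three short roots, and $6$ moves remove the corresponding factors. What remains is the image of a matrix with upper left entry $1$ under the long root homomorphism $\SL(3,R)\to G(\rG_2,R)$ with simple roots $3\alpha+\beta$ and $\beta$. By Lemma \ref{l:17}, the total is $8+6+18=32$.
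\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Rank two is covered by Propositions \ref{p:sl3}, \ref{p:sp4} and \ref{p:g2}. Write the bounds as $3N+l+c$, so that $c=9,6,12$ for $\rA_2,\rC_2,\rG_2$. By Proposition \ref{p:step}, a classical step preserves $c$ and an exceptional step increases it by $2$. Thus $c=9$ for $\rA_l$ and $\rD_l$, $c=6$ for $\rB_l$ and $\rC_l$, and $c=8,11,13,15$ for $\rF_4,\rE_6,\rE_7,\rE_8$. These are the values in the table.
\end{proof}

\section{Large ranks}\label{s:large}

In Section \ref{s:red} about $N$ moves in all are spent on making pairs of coordinates unimodular. We now reduce this cost to $O(l)$.

\subsection{Moving weights}
A {\it step along} a root $\gamma$ replaces a weight $\mu$ with $\langle\mu,\gamma^\vee\rangle=-1$ by $\mu+\gamma$. A sequence of roots {\it leads} $\mu$ to $\mu'$ if successive steps along some subsequence take $\mu$ to $\mu'$.

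\begin{lm}\label{l:lead}
Let $\Lambda\subset W\omega$. Suppose that any two weights of $\Lambda$ are interchanged by a reflection, and that every weight of $W\omega$ is taken into $\Lambda$ by at most $r$ reflections. Let $\gamma_1,\dots,\gamma_m$ be a sequence of roots which leads every weight of $W\omega$ into $\Lambda$. Suppose that for each $j$ there is $\mu_j\in\Lambda$ with $\langle\mu_j,\gamma_j^\vee\rangle\le0$. Then, for every $g\in G(\Phi,R)$, the family $(\Delta_\mu)_{\mu\in\Lambda}$ can be made unimodular by $r+|\Lambda|-1+m$ moves.
\end{lm}

\begin{proof}
By (C2) and (C4), $r+|\Lambda|-1$ moves make all $\Delta_\mu$, $\mu\in\Lambda$, non-zero. Now apply Lemma \ref{l:lift}. Condition (b) holds by (C1). Over a field, if $\Delta_\mu(h)\ne0$ and $\langle\mu,\gamma^\vee\rangle=-1$, then
$$ \Delta_{\mu+\gamma}(x_\gamma(t)h)=\Delta_{\mu+\gamma}(h)\pm t\Delta_\mu(h) $$
is non-zero for $t=0$ or for $t=1$. Together with (C2) this gives condition (a).
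\end{proof}

\subsection{Transporters}
For $\SL(n)$ the weights in $W\omega_k$ are the $k$-subsets $I\subset\{1,\dots,n\}$. We denote the root $e_j-e_i$ by an arrow $i\to j$. A step along it is possible when $i\in I$ and $j\notin I$, and it replaces $i$ by $j$.

Let $X,Y$ be disjoint sets. A sequence of arrows on $X\cup Y$ is a {\bf transporter} from $X$ to $Y$ if it leads $I$ to $J$ for all $I,J\subset X\cup Y$ such that
$$ |I|=|J|,\qquad I\setminus J\subset X,\qquad J\setminus I\subset Y. $$
We use two results on bipartite graphs.

\bul (Pippenger \cite{Pip}.) For every $r\ge1$ there is a bipartite graph with $6r$ inputs, $4r$ outputs and at most $36r$ edges, in which every set of at most $3r$ inputs is covered by a matching.

\bul (Mendelsohn--Dulmage \cite{MD}.) Suppose that, in a bipartite graph with parts $X$ and $Y$, one matching covers $I_0\subset X$ and another covers $J_0\subset Y$. Then their union contains a matching which covers $I_0\cup J_0$.

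\smallskip
The recursion below follows Pippenger's. The difference is that we have no spare vertices, so the intermediate positions may already be occupied.

\begin{lm}\label{l:tr}
If $|X|=|Y|=m$, there is a transporter from $X$ to $Y$ of length at most $90m$.
\end{lm}

\begin{proof}
For $m\le90$ take all $m^2$ arrows from $X$ to $Y$. Let $m>90$ and argue by induction. Put $r=\lceil m/6\rceil$, and choose $X'\subset X$ and $Y'\subset Y$ of size $4r\le(2m+10)/3<m$. Discarding surplus inputs, take a Pippenger graph with inputs $X$ and outputs $Y'$, and another with inputs $Y$ and outputs $X'$. Let $\Gamma$ be the list of their edges, all directed from $X$ to $Y$. It has at most $72r\le12m+60$ terms.

Number the elements of $X$ and $Y$ as $x_i$ and $y_i$. Our sequence has four parts: the $m$ arrows $x_i\to y_i$; the list $\Gamma$; a transporter from $Y'$ to $X'$; and $\Gamma$ again. Its length is at most
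$$ m+2(12m+60)+30(2m+10)=85m+420\le90m. $$

Let $I,J$ be as in the definition. In the first part, step along $x_i\to y_i$ whenever $x_i\in I\setminus J$ and $y_i\in J\setminus I$. Denote the resulting set again by $I$, and put $I_0=I\setminus J$ and $J_0=J\setminus I$. These sets have the same size and no index in common, so $|I_0|=|J_0|\le m/2\le3r$. Hence $\Gamma$ contains a matching of $I_0$ into $Y'$ and a matching of $J_0$ into $X'$. In their union choose a matching which covers $I_0\cup J_0$. Its arrows $x\to y$ are of three kinds, and we declare each arrow early or late.
\begin{enumerate}
\item $x\in I_0$ and $y\in J_0$. The arrow is early.
\item $x\in I_0$ and $y\in Y'\setminus J_0$. Either $y\notin I\cup J$ and the arrow is early, or $y\in I\cap J$ and it is late.
\item $x\in X'\setminus I_0$ and $y\in J_0$. Either $x\in I\cap J$ and the arrow is early, or $x\notin I\cup J$ and it is late.
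\end{enumerate}

The arrows are disjoint. Every early arrow has $x\in I$ and $y\notin I$, so steps along the early arrows take $I$ to some set $I'$. Every late arrow has $x\notin J$ and $y\in J$, so steps along the late arrows take some set $J'$ to $J$. Going through the cases, we find that $I'\setminus J'$ consists of the ends $y$ of the arrows of kind (2), and that $J'\setminus I'$ consists of the origins $x$ of the arrows of kind (3). Thus $I'\setminus J'\subset Y'$ and $J'\setminus I'\subset X'$. The last three parts of our sequence therefore lead $I$ to $I'$, then to $J'$, and then to $J$.
\end{proof}

\subsection{The case of $\SL(n,R)$}

\begin{prop}\label{p:sln}
For $n\ge3$ one has $L(\rA_{n-1},R)\le n^2+94n$.
\end{prop}

\begin{proof}
For $n\le180$ this follows from the bound $\frac12(3n^2-n)+8$ of Theorem \ref{thB}. Let $n>180$ and argue by induction. Put
$$ m=\lfloor n/2\rfloor,\qquad k=\lfloor(n-1)/2\rfloor, $$
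so that $n=m+k+1$ and $90\le k\le m\le k+1$. Let $X$ consist of the first $m$ indices and $T$ of the last $k+1$, and choose $Y\subset T$ with $|Y|=m$.

\bul Apply Lemma \ref{l:lead} to $\omega=\omega_k$, with $\Lambda$ the set of $k$-subsets of $T$, with $r=k$, and with a transporter from $X$ to $Y$. Every $k$-subset $I$ satisfies $|I\cap X|\le|Y\setminus I|$, so the transporter leads it into $\Lambda$. For any arrow $i\to j$, some member of $\Lambda$ omits $j$, and its pairing with $e_j-e_i$ is non-positive. Thus $2k+90m$ moves make the maximal minors of $C$ unimodular, where $C$ is the block in the rows $T$ and the first $k$ columns.

\bul By Cramer's rule, $C$ now has a left inverse $C'$ over $R$. Let $A$ be the upper left $k\times k$ block. Add to the first $k$ rows the combinations of the rows $T$ given by the matrix $(I_k-A)C'$. This takes $k(k+1)$ moves and turns $A$ into the identity matrix $I_k$.

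\bul Clear the two off-diagonal blocks by $2k(n-k)$ moves. An element of $\SL(n-k,R)$ remains.

\smallskip
Since $k(k+1)+2k(n-k)=n^2-(n-k)^2+k$, the number of moves used is
$$ n^2-(n-k)^2+3k+90m\le n^2-(n-k)^2+94k. $$
The induction hypothesis finishes the proof.
\end{proof}

\subsection{The other classical groups}

\begin{prop}\label{p:bcd}
If $\Phi=\rB_l,\rC_l$ or $\rD_l$ with $l\ge5$, then $L(\Phi,R)\le\dim G+99\,l$.
\end{prop}

\begin{proof}
Put $\sigma=e_1+\dots+e_l$. We apply Lemma \ref{l:lead} to the following data, where $\Lambda=\{\lambda_i\}$.

\bul For $\rB_l$ take $\omega=\omega_l=\frac12\sigma$ and $\lambda_i=\omega-e_i$, $1\le i\le l$. The sequence is $e_1,\dots,e_l,-e_1$. It leads every weight first to $\omega$ and then to $\lambda_1$. The root $e_i$ pairs non-positively with $\lambda_i$, and $-e_1$ with $\lambda_2$.

\bul For $\rC_l$ take $\omega=\omega_{l-1}=\sigma-e_l$ and $\lambda_i=\sigma-e_i$, $1\le i\le l$. The sequence is $2e_1,\dots,2e_l$. It changes each coordinate $-1$ of a weight to $1$. The root $2e_i$ is orthogonal to $\lambda_i$.

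\bul For $\rD_l$ take $\omega=\omega_l=\frac12\sigma$ and $\lambda_i=\omega-e_1-e_i$, $2\le i\le l$. The sequence is
$$ e_l+e_{l-1},\ e_l-e_{l-1},\ \dots,\ e_2+e_1,\ e_2-e_1,\ -e_1-e_2. $$
It makes the coordinates with numbers $l,l-1,\dots,2$ positive in turn. By parity the result is $\omega$, and the last root leads $\omega$ to $\lambda_2$. The roots $e_i\pm e_{i-1}$ pair non-positively with $\lambda_i$, and $-e_1-e_2$ with $\lambda_3$.

\smallskip
In each case we may take $r=l$, while $|\Lambda|\le l$ and the sequence has length at most $2l$. So $4l-1$ moves make the column $(\Delta_{\lambda_i})$ unimodular. By (C1), the roots $\lambda_i-\lambda_j$ act on this column by elementary transvections. Over a Dedekind ring it is the first column of a matrix in $\SL(|\Lambda|,R)$. Hence, by Proposition \ref{p:step}, $|\Lambda|$ moves make its first entry $\Delta_\lambda$ equal to $1$. One more move, with the root $\omega-\lambda$, makes $\Delta_\omega=1$. So far we have used at most $5l$ moves. Now apply (C3).

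For $\rB_l$ and $\rD_l$ we have $\Psi=\rA_{l-1}$ and $2d=\dim G-l^2$. Proposition \ref{p:sln} gives the bound $5l+2d+l^2+94l=\dim G+99l$.

For $\rC_l$ we have $\Psi=\rA_{l-2}+\rA_1$ and $2d=\dim G-(l-1)^2-3$. The factor of type $\rA_1$ lies in a copy of $\Sp(4,R)$, where it costs at most $20$ moves. The total is at most
$$ 5l+2d+(l-1)^2+94(l-1)+20\le\dim G+99l. $$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
If $l\le15$, then $N\le15l$, and Theorem \ref{thB} gives $L(\Phi,R)\le\dim G+N+15\le\dim G+100l$. Let $l\ge16$. For $\rA_l$, Proposition \ref{p:sln} gives the bound $\dim G+94l+95\le\dim G+100l$. The other types are covered by Proposition \ref{p:bcd}.

For the lower bound put $L=L(\Phi,R)$, and let $\mathbb F_q$ be a residue field of $R$. The group $G(\Phi,\mathbb F_q)$ is generated by root unipotents, so it is a quotient of $G(\Phi,R)$ and has at most $(2Nq)^L$ elements. Its big cell alone has $q^{2N}(q-1)^l$ elements. Since $q$ can be arbitrarily large, $L\ge2N+l$.
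\end{proof}

\section{Concluding remarks}\label{s:end}

Two natural questions are left open.

\bul Theorem \ref{thA} determines the order of growth of $L(\Phi,R)-|\Phi|$, but not that of $L(\Phi,R)-\dim G$. We do not know whether the latter difference is bounded, or even whether it is $o(l)$. Most of the constant $100$ comes from Lemma \ref{l:tr}, and better concentrators would lower it. However, a transporter between two sets of size $m$ has at least $m$ arrows, so this method cannot give a sublinear error term.

\bul In rank two we have $8\le L(\rA_2,R)\le20$ and $10\le L(\rC_2,R)\le20$. We do not know the exact values, even for $R=\mathbb Z$.

\end{document}
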